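# The sharp log-Sobolev threshold under quadratically negative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that Ric ≥ −(c+σ²ρ²) on a complete d-dimensional manifold and that −Hess V ≥ δ outside a compact set. Put a = σ√(d−1). F.-Y. Wang proved a log-Sobolev inequality for e^V dx when δ > (1+√2)a and left the optimal constant open. We prove that δ > a suffices, which is optimal. We obtain the stronger Gaussian isoperimetric inequality, under a weaker curvature hypothesis, with the optimal small-volume constant (δ−a)²/(δ+a). For δ ≤ a we show that integrability of exp(λρ²) guarantees these inequalities exactly when λ > (3a−δ)/2.

## 1. Introduction

Let M be a complete, connected, noncompact Riemannian manifold of dimension d ≥ 2, and put n = d−1. Let ρ be the distance to a fixed point o. Let V ∈ C²(M) satisfy Z = ∫e^V dx < ∞, and put μ = Z⁻¹e^V dx, L = Δ+∇V and P_t = e^{tL}. All norms are taken with respect to μ. The log-Sobolev inequality is

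$$\operatorname{Ent}(f^2):=\int f^2\log\frac{f^2}{\|f\|_2^2}\,d\mu\le C\|\nabla f\|_2^2,\qquad f\in W^{1,2}(\mu).\tag{LSI}$$

For δ ∈ ℝ and σ, c, λ ≥ 0, consider the conditions

- **(H1)** −Hess V ≥ δ outside a compact set;
- **(H2)** Ric − Hess V ≥ −(c+σ²ρ²);
- **(H3)** ∫exp(λρ²) dμ < ∞;
- **(R)** Ric ≥ −(c+σ²ρ²).

Under (H1), Hess V is bounded above, so (R) implies (H2) with the same σ and a larger c. For λ = 0, (H3) is no assumption. Throughout,

$$a=\sigma\sqrt{d-1},\qquad b=3a-\delta .$$

### Previous results

Wang [10, Theorem 1.1] proved that (H1) and (R) imply (LSI) if δ > (1+√2)a. He defined θ₀ as the smallest constant for which δ > θ₀a suffices. A two-dimensional example gave θ₀ ∈ [1, 1+√2], and he left the exact value open.

Cattiaux, Guillin and Wu [5] proved the weaker Talagrand inequality T₂ for δ > a, using only the radial derivative of V. They noted that (LSI) was unknown for a < δ ≤ (1+√2)a. Their log-Sobolev criterion for unbounded curvature would require a Lyapunov rate of order ρ⁴ here, whereas (H1) and (R) give only ρ². I know of no later improvement of Wang's threshold.

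When Ric − Hess V ≥ −κ for a constant κ ≥ 0, Wang [9] proved that (H3) with λ > κ/2 implies (LSI). Chen and Wang [6] showed that κ/2 is optimal. Isoperimetric versions are due to Barthe and Kolesnikov [2] and E. Milman [8]. These statements do not cover curvature unbounded below.

### New results

For a Borel set A, let μ⁺(A) = liminf_{ε↓0} (μ(A^ε)−μ(A))/ε, where A^ε is the open ε-neighbourhood of A. Define

$$h=\max\Big\{\delta-a,\ \lambda-\frac b2\Big\},\qquad 
K=\begin{cases}\dfrac{h^2}{2h+b},&h>0,\\[2mm]0,&h\le0.\end{cases}$$

Since h+b ≥ 2a ≥ 0, we have K > 0 whenever h > 0.

**Theorem 1.** Assume (H1), (H2), (H3) and h > 0. Then there is a constant C such that:

(a) For every Borel set A with v = min{μ(A), 1−μ(A)} > 0,

$$\mu^+(A)\ge v\Big(\sqrt{2K\log(1/v)}-C\Big)\qquad\text{and}\qquad \mu^+(A)\ge C^{-1}v\sqrt{\log(1/v)} .$$

(b) For every f ∈ W^{1,2}(μ),

$$\sqrt{\operatorname{Ent}(f^2)}\le\sqrt{2/K}\,\|\nabla f\|_2+C\|f\|_2 .$$

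(c) (LSI) holds.

**Theorem 2.** For every d ≥ 2, σ > 0, δ ∈ ℝ and λ ≥ 0 there are a d-dimensional Cartan–Hadamard manifold and a C² function V with the following properties. We have Z < ∞, conditions (R) and (H3) hold, and −Hess V ≥ δ everywhere. Moreover, there are bounded Lipschitz functions f_j with

$$\|f_j\|_2=1,\qquad \operatorname{Ent}(f_j^2)\to\infty,\qquad \limsup_{j\to\infty}\frac{\|\nabla f_j\|_2^2}{\operatorname{Ent}(f_j^2)}\le\frac K2 .$$

Hence (LSI) fails if h ≤ 0. If h > 0, then K cannot be increased in Theorem 1(a) or (b).

**Corollary.** Fix d ≥ 2 and σ > 0, and consider the spaces satisfying Wang's hypotheses (H1) and (R).

1. They all satisfy (LSI) if and only if δ > a. Thus **θ₀ = 1**. For δ > a, the optimal constant in (a) and (b) over this class is K = (δ−a)²/(δ+a).
2. For δ ≤ a, all those satisfying (H3) satisfy (LSI) if and only if **λ > (3a−δ)/2**.

The transition is discontinuous: at δ = a one needs λ > a, while for δ > a no moment assumption is needed. Theorem 3 in Section 6 also gives the optimal constant in Wang's criterion for supercontractivity and ultracontractivity.

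### Method

We replace Wang's coupling by the ABP method. We use the Neumann-problem form due to Cabré (see [4] for weighted versions), as adapted to manifolds by Brendle [3]. Playing a volume-growth bound against a tail bound follows the strategy of [8]. The main new estimate is Lemma 6. Although the curvature can be of order −ℓ² along a geodesic of length ℓ, the logarithmic Jacobian exceeds its linearization by at most bℓ²/2 + O(ℓ). Integrating the curvature bound twice would give only O(ℓ⁴).

The letter C denotes positive constants depending only on M, o, V and the data in the hypotheses. A *domain* is a compact connected domain D with smooth boundary. We write

$$H(D)=\frac{1}{\mu(D)}\int_{\partial D}Z^{-1}e^V\,d\mathrm{area}.$$

## 2. A volume estimate

Let γ: [0,ℓ] → M be a unit-speed minimizing geodesic, and write V_γ = V∘γ. Call m ∈ C¹([0,ℓ)) *admissible* along γ if

$$m'+\frac{m^2}{n}\le-\operatorname{Ric}(\gamma',\gamma').\tag{1}$$

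Define

$$\mathcal E(\gamma,m)=\limsup_{T\uparrow\ell}\int_0^T\big[m(t)+V_\gamma'(t)-m(0)-V_\gamma'(0)\big]\,dt,$$

with 𝓔 = 0 if ℓ = 0.

**Lemma 4.** Let D be a domain and B a compact set with μ(B) > 0. Let r > max{dist(x,y) : x ∈ D, y ∈ B}. Suppose that 𝓔(γ,m) ≤ Θ for every minimizing geodesic γ from a point of D to a point of B and every admissible m. Then

$$\log\frac{\mu(B)}{\mu(D)}\le rH(D)+\Theta .$$

*Proof.* Put H = H(D) and let ν be the outer unit normal. The Neumann problem

$$Lu=H\ \text{ in }D,\qquad \partial_\nu u=1\ \text{ on }\partial D$$

satisfies its compatibility condition. Since ∇V is C¹, Schauder theory gives a solution u ∈ C²(D). Put T(x) = exp_x(r∇u(x)).

Let Γ be the compact set of points that minimize ru + ½dist(·,y)² over D for some y ∈ B. At a boundary point, the upper derivative of this function in the direction −ν is at most −r + dist(·,y) < 0. So Γ lies in the interior of D.

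Take x ∈ Γ, a corresponding y, and a minimizing geodesic γ̄: [0,1] → M from x to y. Among paths ξ starting in D and ending at y, γ̄ minimizes ru(ξ(0)) + ½∫₀¹|ξ′|². The first variation gives γ̄′(0) = r∇u(x), so y = T(x). Thus B ⊂ T(Γ). The second variation gives

$$r\operatorname{Hess}u(Y(0),Y(0))+\int_0^1\big(|Y'|^2-\langle R(Y,\bar\gamma')\bar\gamma',Y\rangle\big)\,dt\ge0\tag{2}$$

for all piecewise smooth fields Y along γ̄ with Y(1) = 0.

Let Y be a Jacobi field with Y(0) ≠ 0 and Y′(0) = r(Hess u)Y(0). Then dT_x(Y(0)) = Y(1). Moreover, Y does not vanish at any t₀ ∈ (0,1). Otherwise its extension by zero after t₀ would give equality in (2), and so would lie in the kernel of that nonnegative form. This forces Y′(t₀) = 0, hence Y ≡ 0.

We claim that

$$e^{V(T(x))-V(x)}\,|\det dT_x|\le e^{rH+\Theta}.\tag{3}$$

Let ℓ = dist(x,y). If ℓ = 0, then ∇u(x) = 0, Θ ≥ 0, and dT_x = I + r Hess u is nonnegative definite. Hence det dT_x ≤ e^{rΔu(x)} = e^{rH}, which gives (3).

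If ℓ > 0, let γ be γ̄ parametrized by arclength. Choose a parallel orthonormal frame with e₁ = γ′. The Jacobi fields above form a matrix A(t), invertible for t < ℓ, with A(0) = I and A′(0) = (r/ℓ)Hess u. The matrix S = A′A⁻¹ is symmetric and satisfies S′ = −S² − 𝓡. Here the curvature matrix 𝓡 has 𝓡e₁ = 0 and trace Ric(γ′,γ′).

It follows that S₁₁′ ≤ 0. By Cauchy–Schwarz, m = Σ_{i≥2} S_ii satisfies (1). Also

$$S_{11}(0)+m(0)+V_\gamma'(0)=\frac r\ell Lu(x)=\frac{rH}{\ell},$$

$$\log\det A(t)+V_\gamma(t)-V_\gamma(0)=\int_0^t(S_{11}+m+V_\gamma').$$

Letting t ↑ ℓ proves (3). The area formula now gives μ(B) ≤ e^{rH+Θ}μ(Γ) ≤ e^{rH+Θ}μ(D). ∎

We also use the standard passage from domains to functions.

**Lemma 5.** Let O be open, and suppose that H(D) ≥ H₀ for all domains D ⊂ O. Then ∫|∇g| dμ ≥ H₀∫g dμ for every bounded Lipschitz g ≥ 0 with {g>0} ⊂ O.

*Proof.* If g ∈ C_c^∞(O), then by Sard's theorem {g ≥ t} is a finite disjoint union of domains for almost every t > 0. Apply the coarea formula. For general g, multiply (g−ε)₊ by a cutoff of a large ball and mollify. This approximates g in W^{1,1}(μ) by nonnegative functions in C_c^∞(O). ∎

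## 3. Comparison along geodesics

Assume (H1) and (H2). Choose a continuous, compactly supported ω ≥ 0 with Hess V ≤ −δ+ω on M. Along every unit-speed minimizing geodesic,

$$\int\omega(\gamma(t))\,dt\le(\sup\omega)\operatorname{diam}(\operatorname{supp}\omega)\le C.$$

Given m satisfying (1), put

$$q(t)=V_\gamma'(t)-V_\gamma'(0)+\delta t-\int_0^t\omega\circ\gamma,\qquad p=m+q .$$

Then q(0) = 0 and q is nonincreasing. By (1) and (H2),

$$p'\le\frac{a^2\rho(\gamma)^2-m^2}{n}+c+|\delta| .\tag{4}$$

**Lemma 6.** If ρ(γ(ℓ)) ≤ 1 and m is admissible, then 𝓔(γ,m) ≤ bℓ²/2 + Cℓ. The constant C does not depend on γ or m.

*Proof.* Put

$$k(t)=a(\ell-t+1)+\sqrt{n(c+|\delta|+a)}.$$

Since ρ(γ(t)) ≤ ℓ−t+1, inequality (4) gives

$$p'\le-a=k'\quad\text{wherever }|m|\ge k.\tag{5}$$

We claim that for every t < ℓ,

$$p(t)-p(0)\le k(0)+k(t).\tag{6}$$

If |m| > k throughout [0,t], this follows from (5). Otherwise, let t₀ ≤ t₁ be the first and last times in [0,t] at which |m| ≤ k. Using (5) on the two outer intervals and the monotonicity of q on the middle one, we get

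$$\begin{aligned}
p(t_0)-p(0)&\le0,\\
p(t_1)-p(t_0)&\le m(t_1)-m(t_0)\le k(t_1)+k(0),\\
p(t)-p(t_1)&\le k(t)-k(t_1).
\end{aligned}$$

Their sum is (6). By the definition of p,

$$m(t)+V_\gamma'(t)-m(0)-V_\gamma'(0)\le2a\ell-(a+\delta)t+C .$$

The integral of the right side over [0,ℓ] is (3a−δ)ℓ²/2 + Cℓ. ∎

Under (R), the next bound is essentially [10, Lemma 2.1]. We need it under (H2).

**Lemma 7.** Every domain D ⊂ {ρ>1} satisfies

$$H(D)\ge\frac1{\mu(D)}\int_D(\delta-a)\rho\,d\mu-C.$$

*Proof.* Let γ be the minimizing geodesic from o to a point x outside the cut locus of o, with ℓ = ρ(x) > 1. The function m(t) = Δρ(γ(t)) satisfies (1) on (0,ℓ], so (4) holds there. Laplacian comparison on the unit ball gives p(1) ≤ m(1) ≤ C.

Put k = aℓ + √(n(c+|δ|)). Wherever p > k we have m ≥ p > k, so p′ ≤ 0 by (4). Hence p(ℓ) ≤ max{p(1), k} ≤ aℓ + C. Since |V_γ′(0)| ≤ |∇V(o)|,

$$L\rho(x)=m(\ell)+V_\gamma'(\ell)\le(a-\delta)\rho(x)+C .$$

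The function ρ is locally semiconcave away from o, so the singular part of its distributional Laplacian is nonpositive. Therefore

$$\int\langle\nabla g,\nabla\rho\rangle\,d\mu\ge\int\big((\delta-a)\rho-C\big)g\,d\mu$$

for every Lipschitz g ≥ 0 compactly supported in {ρ>1}. Take g = (1 − dist(·,D)/ε)₊ and let ε ↓ 0. ∎

## 4. Proof of Theorem 1

**Step 1: domains in an annulus.** Let j ≥ 0 be an integer and let D ⊂ {|ρ−j| < 1} be a domain. Put

$$r=j+2,\qquad H=H(D),\qquad \Lambda=\log(1/\mu(D)).$$

A minimizing geodesic from a point of D to a point of B = {ρ ≤ 1} has length in (r−4, r). Lemmas 4 and 6 give

$$\Lambda\le rH+\tfrac b2r^2+Cr.\tag{7}$$

We have two lower bounds for H. First, H ≥ (δ−a)r − C. This follows from Lemma 7 if j ≥ 2, and from H ≥ 0 if j ≤ 1. Second, (H3) and Markov's inequality give Λ ≥ λr² − Cr. Together with (7), this gives H ≥ (λ−b/2)r − C.

So there is a constant C₁, independent of j and D, such that Ĥ = H + C₁ satisfies

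$$r\le\hat H/h,\qquad \Lambda\le r\hat H+\tfrac b2r^2 .$$

The function t ↦ tĤ + bt²/2 is nondecreasing on [0, Ĥ/h]. Indeed, its derivative is affine, with endpoint values Ĥ and Ĥ(h+b)/h, both nonnegative. Hence

$$\Lambda\le\hat H^2\Big(\frac1h+\frac b{2h^2}\Big)=\frac{\hat H^2}{2K},$$

that is,

$$H(D)\ge\sqrt{2K\log(1/\mu(D))}-C_1.\tag{8}$$

**Step 2: summing over annuli.** Let g ≥ 0 be bounded and Lipschitz, with μ(g>0) ≤ v for some v ∈ (0,1]. The functions χ_j = (1−|ρ−j|)₊, j ≥ 0, satisfy Σχ_j = 1, and Σ|∇χ_j| ≤ 2 almost everywhere. Apply (8) and Lemma 5 to χ_j g, with O = {g>0} ∩ {|ρ−j|<1}. Summing over j gives

$$\int|\nabla g|\,d\mu\ge\Big(\sqrt{2K\log(1/v)}-C\Big)\int g\,d\mu .\tag{9}$$

**Step 3: proof of (a).** We may assume μ⁺(A) < ∞, so that μ(A^ε) → μ(A). The functions g_ε = (1 − dist(·,A)/ε)₊ converge to 1_A in L¹(μ), and

$$\int|\nabla g_\varepsilon|\,d\mu\le\frac{\mu(A^\varepsilon)-\mu(A)}{\varepsilon}.$$

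Applying (9) to g_ε gives

$$\mu^+(A)\ge\mu(A)\Big(\sqrt{2K\log(1/\mu(A))}-C\Big).\tag{10}$$

Applying (9) to 1−g_ε gives the same bound with 1−μ(A) in place of μ(A) on the right. This proves the first inequality in (a). It also proves the second when v ≤ v₀, for some small v₀ > 0.

For v ≥ v₀, fix a domain Ω with μ(Ω) ≥ 1 − v₀/2. The L¹ Poincaré inequality on Ω gives

$$\inf_{t\in\mathbb R}\int_\Omega|g_\varepsilon-t|\,d\mu\le C\int_\Omega|\nabla g_\varepsilon|\,d\mu .$$

In the limit, v₀/2 ≤ Cμ⁺(A). This completes the proof of (a).

**Step 4: proof of (b), using only (10).** By density and Fatou's lemma, it suffices to treat f ∈ C_c^∞(M) with ‖f‖₂ = 1. Put J = ∫f² log₊|f| dμ, so that Ent(f²) ≤ 2J. We have μ(|f|>t) ≤ t⁻². Cauchy–Schwarz, the coarea formula and (10) give

$$\begin{aligned}
\sqrt J\,\|\nabla f\|_2&\ge\int|f|\sqrt{\log_+|f|}\;|\nabla f|\,d\mu
=\int_1^\infty t\sqrt{\log t}\;\mu^+(|f|>t)\,dt\\
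&\ge\int_1^\infty\big(2\sqrt K\,t\log t-Ct\sqrt{\log t}\big)\,\mu(|f|>t)\,dt\\
&\ge\sqrt K\,(J-\tfrac12)-C\sqrt J .
\end{aligned}$$

The last line uses ∫₁ˣ 2t log t dt ≥ x² log x − x²/2 and ∫f²√(log₊|f|) dμ ≤ √J. Treating J ≥ 1 and J < 1 separately, we obtain √(KJ) ≤ ‖∇f‖₂ + C. This proves (b).

**Step 5: proof of (c).** By (a), μ⁺(A) ≥ C⁻¹min{μ(A), 1−μ(A)}. Cheeger's inequality then gives Var(f) ≤ C‖∇f‖₂². Rothaus' lemma [1, §5.1] states that

$$\operatorname{Ent}(f^2)\le\operatorname{Ent}\big((f-\mu(f))^2\big)+2\operatorname{Var}(f).$$

Applying (b) to f − μ(f) proves (LSI). ∎

## 5. Proof of Theorem 2

We concentrate the measure near a thin convex tube. The tube narrows overall, but widens rapidly on a sparse sequence of intervals. Along the tube we use a potential with long stretches of minimal second derivative, in the spirit of the one-dimensional counterexamples of [6, 9].

### The manifold

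Let α = a/n = σ/√n. Choose a smooth nondecreasing function β with β = 0 on (−∞,0] and β(z) = αz for z ≥ 1. Put φ(z) = exp∫₀^z β, so φ ≥ 1. On M = ℝ×ℝⁿ, with coordinates (z,x), take the metric

$$dz^2+\mathfrak g,\qquad \mathfrak g=\varphi(z)^2|dx|^2,$$

and let o = (0,0).

This metric is complete. Its sectional curvatures lie between −(β′+β²) and −β², so M is a Cartan–Hadamard manifold. Since |z| ≤ ρ and nα² = σ²,

$$\operatorname{Ric}\ge-n(\beta'+\beta^2)\ge-(c+\sigma^2\rho^2)$$

for some c. Thus (R) holds.

Put y = φ(z)x and s = |y|. The volume element is dz dy, and ρ ≤ |z| + s. Define the nonnegative tensor 𝒮 = (β′+β²)dz² + β²𝔤. For any function G of z, direct computation gives

$$\operatorname{Hess}G=G''dz^2+\beta G'\mathfrak g,\qquad \operatorname{Hess}y_i=y_i\,\mathcal S.\tag{11}$$

Since φ dx_i = dy_i − βy_i dz,

$$\operatorname{Hess}(s^2)=2\sum_i dy_i^2+2s^2\mathcal S\ge2\sum_i dy_i^2+2\beta^2s^2dz^2\ge\mathfrak g.\tag{12}$$

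In particular, s² and s⁴ are convex.

### The tube

Put R₀ = 0. For j ≥ 1 put R_j = (j+2)!, r_j = R_j − 2 and I_j = [r_j, r_j+1]. Let τ(z) = ∫_z^∞ φ⁻². For z ≥ 1,

$$\varphi(z)\asymp e^{\alpha z^2/2},\qquad \tau(z)\asymp z^{-1}e^{-\alpha z^2}.$$

Define

$$c_1=1,\qquad c_{j+1}=c_j\frac{\tau(r_j)}{\tau(r_j+1)},\qquad \varepsilon_j=c_j\tau(r_j),$$

$$w_j(z)=\varphi(z)\big(c_j\tau(z)+\varepsilon_j\big),\qquad w=\min_jw_j .$$

We have log(c_{j+1}/c_j) = 2αr_j + O(1). So c_j increases to infinity, the minimum defining w is attained, and log c_j ≤ Cr_{j−1} for j ≥ 2. The sequence ε_j decreases, because ε_{j+1}/ε_j = τ(r_{j+1})/τ(r_j+1). Also

$$\log\varepsilon_j=-\alpha r_j^2+O(r_j).\tag{13}$$

Let z ∈ I_j. For i ≤ j we have ε_i ≥ ε_j. For i > j we have c_iτ(z) ≥ c_{j+1}τ(r_j+1) = ε_j. Finally, c_jτ(z) ≤ ε_j. Therefore

$$\varepsilon_j\varphi\le w\le2\varepsilon_j\varphi\quad\text{on }I_j.\tag{14}$$

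On [r_{j−1}, r_j], for j ≥ 2, we have w ≤ w_j ≤ 2c_jφτ. Using w ≤ w₁ for z ≤ r₁, we obtain

$$w(z)\le Ce^{-\alpha z^2/2+Cz}\quad(z\ge0),\qquad w(z)\le C(1+|z|)\quad(z\le0).\tag{15}$$

We next show that (s−w_j)₊ is convex. Differentiation gives w_j′ = βw_j − c_j/φ and w_j″ = (β′+β²)w_j. By (11),

$$\operatorname{Hess}w_j=w_j\mathcal S-c_j\beta\varphi^{-1}\mathfrak g\le w_j\mathcal S .$$

So for each unit vector e ∈ ℝⁿ, the function ψ_e = e·y − w_j satisfies Hess ψ_e ≥ ψ_e𝒮. Along any geodesic, ψ_e is convex wherever it is positive, and hence (ψ_e)₊ is convex. Taking the supremum over e shows that (s−w_j)₊ is convex.

Choose N_j so large that

$$\frac n{\varepsilon_j}\int_0^\infty e^{-N_jt^3}(1+t/\varepsilon_j)^{n-1}dt\le1,$$

and put W = Σ_j N_j (s−w_j)₊³. The sum is locally finite because c_j → ∞. Thus W is C², convex and nonnegative, and it vanishes on {s ≤ w}.

Fix z and choose j with w(z) = w_j(z). Then w(z) ≥ ε_j and W ≥ N_j(s−w(z))₊³. Integrating in polar coordinates in y gives

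$$\int_{\mathbb R^n}e^{-W}dy\le2\,|B^n|\,w(z)^n,\tag{16}$$

where |Bⁿ| is the volume of the Euclidean unit ball.

### The potential

Put h₊ = max{h,0} and κ = h₊ + a − δ, so κ ≥ 0. Set

$$\lambda_*:=\frac\delta2+\kappa+\frac a2=h_++\frac b2 .$$

Then λ_* ≥ λ. Also λ_* > 0: if h > 0 then 2h+b > 0, and if h ≤ 0 then δ ≤ a and b ≥ 2a > 0.

Let Q vanish on (−∞,0], be affine on each [R_{j−1},R_j], and satisfy Q(R_j) = κR_j² + R_j^{3/2}. Then Q is convex, Q′(z) ≥ κz almost everywhere, and Q(z) ≥ κz² + z^{3/2} for z ≥ 0.

Let Q̃ be the convolution of Q with an even smooth probability density supported in [−1,1]. Then Q̃ is convex, Q̃ ≥ Q and Q̃′(z) ≥ κz. Moreover Q̃ = Q on each I_j. Define

$$u(z)=\frac\delta2z^2+\tilde Q(z)+\min\{z,0\}^4,\qquad V=-\big(u(z)+|\delta|s^2+s^4+W\big).$$

We have u″ ≥ δ everywhere, and u′(z) ≥ (h₊+a)z ≥ 0 for z ≥ 0. Hence βu′ ≥ 0 everywhere. By (11) and (12), −Hess V ≥ δ on all of M.

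Young's inequality gives λρ² ≤ λz² + s⁴ + C(1+|z|^{4/3}). So by (16),

$$\int_Me^{\lambda\rho^2+V}dz\,dy\le C\int_{\mathbb R}e^{\lambda z^2+C|z|^{4/3}-u(z)}\,w(z)^n\,dz .$$

The integral over z ≤ 0 converges by (15) and the quartic term in u. For z ≥ 0, (15) bounds the integrand by

$$C\exp\big((\lambda-\lambda_*)z^2-z^{3/2}+Cz^{4/3}\big),$$

which is integrable. Hence Z < ∞ and (H3) holds.

### The test functions

On I_j put G_j = u − n log(ε_jφ). The density of the z-marginal of μ is comparable to e^{−G_j} on I_j, uniformly in j. The upper bound follows from (14) and (16). For the lower bound, integrate over {s ≤ w}, where W = 0 and s is bounded by (15), and use (14).

Since R_{j−1}/R_j → 0, we have Q = (κ+o(1))r_j² and Q′ = (κ+o(1))r_j on I_j. With (13), this gives, uniformly on I_j,

$$G_j=(\lambda_*+o(1))\,r_j^2,\qquad G_j'=(\delta+\kappa-a+o(1))\,r_j=(h_++o(1))\,r_j .$$

Define

$$f_j=A_j\sin\big(\pi(z-r_j)\big)\,e^{G_j(z)/2}\,\mathbf 1_{I_j}(z),$$

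with A_j > 0 chosen so that ‖f_j‖₂ = 1. The density comparison shows that A_j ≍ 1, and that

$$\|\nabla f_j\|_2\le C+\tfrac12\sup_{I_j}|G_j'|=\big(\tfrac12h_++o(1)\big)r_j,$$

$$\operatorname{Ent}(f_j^2)=\int f_j^2G_j\,d\mu+O(1)=(\lambda_*+o(1))\,r_j^2 .$$

Thus Ent(f_j²) → ∞, and the upper limit of ‖∇f_j‖₂²/Ent(f_j²) is at most h₊²/(4λ_*) = K/2.

If h ≤ 0, this contradicts (LSI). If h > 0, it rules out (b) with any K′ > K. The first inequality of (a) with K′ would imply (10) with K′, after enlarging C, and hence (b) with K′ by Step 4. So it is ruled out too. ∎

The Corollary follows from Theorems 1 and 2. For its first part take λ = 0: then h > 0 exactly when δ > a, and in that case h = δ−a and 2h+b = δ+a.

## 6. Faster growth

Recall that P_t is *supercontractive* if ‖P_t‖_{2→4} < ∞ for all t > 0, and *ultracontractive* if ‖P_t‖_{2→∞} < ∞ for all t > 0.

**Theorem 3.** Let Φ be positive and nondecreasing on [0,∞), and put F(r) = ∫₀^r Φ. Suppose that −Hess V ≥ Φ(ρ) outside a compact set, and that

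$$\operatorname{Ric}\ge-\frac{(\theta F(\rho)+c)^2}{d-1}\qquad\text{for some }\theta\in[0,1),\ c\ge0 .$$

If Φ(r) → ∞, then P_t is supercontractive. If ∫₁^∞ dr/F(r) < ∞, then P_t is ultracontractive. Both statements are false for θ = 1.

Wang [10, Theorem 4.2] requires θ < 1/(1+√2). He also assumes F²/Φ → ∞ and a two-variable form of the curvature bound.

*Proof.* We first show that there is R_* such that, for R ≥ R_* and bounded Lipschitz g ≥ 0,

$$\mu(g>0)\le e^{-4RF(R)}\quad\Longrightarrow\quad F(R)\int g\,d\mu\le C\int|\nabla g|\,d\mu .\tag{17}$$

By truncation we may assume that g has compact support. Put E = ∫(|∇g|+g) dμ and η = 1/F(R). Take R so large that η ≤ 1 and R − 2η ≥ 2.

Laplacian comparison gives Δρ ≤ θF(ρ) + c + n/ρ. Integrating the Hessian bound along geodesics from o gives ⟨∇V,∇ρ⟩ ≤ C − F(ρ). As in Lemma 7,

$$\int\langle\nabla\zeta,\nabla\rho\rangle\,d\mu\ge\int\big((1-\theta)F(\rho)-C\big)\zeta\,d\mu$$

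for Lipschitz ζ ≥ 0 compactly supported in {ρ ≥ 1}. Apply this first to ζ₀ = g·min{1,(ρ−1)₊}, and then to ζ₀·min{1,(R−ρ)₊/(2η)}. We obtain, respectively,

$$F(R)\int_{\{\rho\ge R\}}g\,d\mu\le CE,\qquad F(R)\int_{\{R-2\eta<\rho<R\}}g\,d\mu\le CE.\tag{18}$$

In particular, g₁ = g·min{1,(R−η−ρ)₊/η} satisfies ∫|∇g₁| dμ ≤ CE.

Let D ⊂ {g>0} ∩ {ρ<R−η} be a domain, and let B = {ρ ≤ η}. Then μ(B) ≥ C⁻¹η^d. A minimizing geodesic γ from x ∈ D to y ∈ B has length ℓ < R. It stays in {ρ ≤ R}, because 2ρ(γ(t)) ≤ ρ(x)+ρ(y)+ℓ.

Put k = θF(R)+c. An admissible m along γ has m′ ≤ 0 wherever |m| ≥ k, so m(t) − m(0) ≤ 2k. Also V_γ′(t) − V_γ′(0) ≤ C. Lemma 4 with r = R gives

$$4RF(R)\le\log\frac1{\mu(D)}\le RH(D)+R\big(2F(R)+C\big)+d\log F(R)+C .$$

Hence H(D) ≥ F(R) for large R. By Lemma 5, F(R)∫g₁ dμ ≤ CE. Adding (18) gives F(R)∫g dμ ≤ CE. For large R the term C∫g dμ can be absorbed on the left, which proves (17).

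*Supercontractivity.* For small v, choose R with 4RF(R) = log(1/v). If Φ → ∞, then

$$\frac{F(R)}{\sqrt{\log(1/v)}}=\frac12\sqrt{F(R)/R}\to\infty\qquad(v\to0).$$

So (17) gives (9) for every K > 0, with C depending on K. By Steps 3 and 4 of Section 4, for every ε > 0,

$$\operatorname{Ent}(f^2)\le\varepsilon\|\nabla f\|_2^2+C_\varepsilon\|f\|_2^2 .$$

This family of inequalities is equivalent to supercontractivity [7].

*Ultracontractivity.* Let ‖f‖₁ ≤ 1 and v = e^{−4RF(R)}. Apply (17) to g = (|f|−1/v)₊², and use Cauchy–Schwarz and f² ≤ g + 2|f|/v. This gives

$$\|f\|_2^2\le CF(R)^{-2}\|\nabla f\|_2^2+2e^{4RF(R)},\qquad R\ge R_*,$$

first for f ∈ C_c^∞(M), and then on W^{1,2}(μ) by density.

We now use Nash's argument. Take f ∈ L²(μ) with ‖f‖₁ ≤ 1, and put Y(t) = ‖P_t f‖₂². This function is nonincreasing. As long as Y(t) > 4e^{4R_*F(R_*)}, define R(t) by Y(t) = 4e^{4R(t)F(R(t))}. The last inequality gives (log Y)′ ≤ −C⁻¹F(R(t))². Integrating,

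$$t\le C\int_{R(t)}^\infty\frac{d(rF(r))}{F(r)^2}\le C\Big(2\int_{R(t)}^\infty\frac{dr}{F(r)}+\frac{R(t)}{F(R(t))}\Big).$$

If ∫₁^∞ dr/F < ∞, the right side tends to zero as R(t) → ∞, since R/F(R) ≤ 2∫_{R/2}^R dr/F. So Y(t) has a bound independent of f. By duality, ‖P_t‖_{2→∞} = ‖P_t‖_{1→2} < ∞.

*Failure at θ = 1.* Take Φ(r) = 1+r. Give ℝ^d a smooth metric dr² + ψ(r)²g_{Sⁿ} and a smooth radial potential V with nψ′/ψ = F and V′ = −F−1 for large r.

For large r we have Ric ≥ −(Φ+F²/n), and the eigenvalues of −Hess V are Φ and F(F+1)/n. So the hypotheses hold with θ = 1 and a suitable c, and ∫₁^∞ dr/F < ∞. But the radial density of μ is eventually a constant multiple of e^{−r}. Thus μ has no Gaussian moment. Herbst's argument [1, §5.4] then excludes every log-Sobolev inequality, even a defective one, and hence excludes supercontractivity and ultracontractivity. ∎
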